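\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}

\begin{document}

\baselineskip=15pt

\title[Upper Bounds without Convexity]
{Upper Bounds in the Multidimensional\\ Suita Conjecture without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every $\mathbb C$-convex domain in $\mathbb C^n$ the
Bergman kernel times the volume of the Azukawa indicatrix is at most
$4^n$, in place of the bound $16^n$ of B\l ocki and Zwonek. We then
replace convexity by a biholomorphically invariant assumption: on
manifolds of circular type the product is at most $\binom{2n-1}n$,
and in dimension two this constant, equal to 3, is optimal. We also
show that the volume of the indicatrix is the limit of the normalized
volumes of Green sublevel sets on every bounded domain and, locally,
on every domain.
\end{abstract}

\maketitle

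\section{Introduction and Statement of Main Results}

For a domain $\Omega\subset\mathbb C^n$ and $w\in\Omega$ let
$K_\Omega(w)$ be the Bergman kernel on the diagonal and
$G=G_{\Omega,w}$ the pluricomplex Green function with pole at $w$.
The Azukawa indicatrix is the set $I^A_\Omega(w)=\{A<0\}$, where
  $$A(X)=\varlimsup_{\zeta\to 0}\big(G(w+\zeta X)-\log|\zeta|\big),
     \qquad X\in\mathbb C^n.$$
With $\lambda$ denoting the Lebesgue measure, B\l ocki and Zwonek
\cite{BZ1} proved that
\begin{equation}\label{lower}
K_\Omega(w)\geq\frac 1{\lambda(I^A_\Omega(w))}
\end{equation}
if $\Omega$ is pseudoconvex. For $n=1$ this is the Suita conjecture,
settled in \cite{B}. They also obtained the reverse estimate
\begin{equation}\label{upper}
K_\Omega(w)\leq\frac{C^n}{\lambda(I^A_\Omega(w))}
\end{equation}
with $C=16$ for $\mathbb C$-convex domains, $C=4$ for convex ones
and $C=16/\pi^2$ for convex domains symmetric about $w$. Annuli show
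that no constant works for all pseudoconvex domains. The product
$K_\Omega\,\lambda(I^A_\Omega)$ and its analogues were later computed
on ellipsoids \cite{BZ2} and studied near the boundary \cite{N,BBMV},
and Wang \cite{W} has recently characterized equality in
\eqref{lower} for convex domains. Here we are concerned with
\eqref{upper} beyond the convex case, where we know of no published
improvement of the constant 16.

Recall that $\Omega$ is $\mathbb C$-convex if its nonempty
intersections with complex lines are connected and simply connected.
For $X\neq 0$ let $R(X)\in(0,\infty]$ be the conformal radius at $0$
of the slice $D_X=\{\zeta\in\mathbb C:w+\zeta X\in\Omega\}$, and put
  $$S_\Omega(w)=\{0\}\cup\{X\neq 0:R(X)>1\}.$$

\begin{thm}\label{cconv}
For every $\mathbb C$-convex domain $\Omega\subset\mathbb C^n$ and
$w\in\Omega$ we have
  $$K_\Omega(w)\leq\frac 1{\lambda(S_\Omega(w))},\qquad
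    S_\Omega(w)\subset I^A_\Omega(w)\subset 2S_\Omega(w).$$
In particular, \eqref{upper} holds with $C=4$.
\end{thm}

Neither boundedness nor regularity of the boundary is assumed. The
factor 2 in the inclusion cannot be lowered: the symmetrized bidisk
meets the first coordinate axis in the unit disk, while its indicatrix
at the origin is $\{|X_1|+2|X_2|<2\}$, see \cite{BZ1}.

Inequality \eqref{upper} is biholomorphically invariant, so it is
natural to look for an invariant assumption that implies it. Let $M$
be a complex manifold of dimension $n$ and $z$ holomorphic coordinates
centered at $w\in M$. Then $G$, $A$ and $I^A_M(w)$ are defined as
before. For an $(n,0)$-form $\alpha$ we write
$|\alpha|^2=2^{-n}i^{n^2}\alpha\wedge\bar\alpha$ and
$\|\alpha\|^2=\int_M|\alpha|^2$. The kernel $K_M(w)$ is the supremum
of $|f(w)|^2$ over holomorphic $\alpha$ with $\|\alpha\|\leq 1$, where
$\alpha=f\,dz_1\wedge\dots\wedge dz_n$ near $w$.

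By a {\it pencil of disks} at $w$ we mean a $C^\infty$ diffeomorphism
$\Phi$ of an open set $J\subset\mathbb C^n\setminus\{0\}$ onto an open
subset of $M\setminus\{w\}$ such that
\begin{itemize}
\item[(a)] $\zeta J\subset J$ for $0<|\zeta|\leq 1$, and $\Phi$ is
holomorphic on every punctured disk $J\cap\mathbb CX$;
\item[(b)] $z(\Phi(\zeta X))=\zeta X+O(\zeta^2)$ as $\zeta\to 0$,
locally uniformly in $X\in J$.
\end{itemize}
We call it a {\it Monge--Amp\`ere pencil} if $\Phi(J)$ carries a
smooth closed semipositive $(1,1)$-form whose kernel at each point is
the tangent line to the disk through that point.

\begin{thm}\label{pencil}
If $\Phi:J\to M$ is a Monge--Amp\`ere pencil at $w$ then
  $$K_M(w)\leq\binom{2n-1}n\frac 1{\lambda(J)}.$$
The constant is optimal for every $n$, already for bounded domains in
$\mathbb C^n$.
\end{thm}

The main source of such pencils is the Green function. Following the
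terminology of Patrizio \cite{P}, we say that a Stein manifold $M$ is
of {\it circular type} at $w$ if $G$ is smooth off $w$, its level sets
are strongly pseudoconvex, and there is a pencil $\Phi$ of
$I^A_M(w)\setminus\{0\}$ onto $M\setminus\{w\}$ with $G\circ\Phi=A$.

\begin{thm}\label{circ}
If $M$ is of circular type at $w$, or is an increasing union of open
subsets of circular type at $w$, then
\begin{equation}\label{binom}
K_M(w)\leq\binom{2n-1}n\frac 1{\lambda(I^A_M(w))}.
\end{equation}
\end{thm}

By Lempert's theory \cite{L1,L2}, a bounded strongly linearly convex
domain with smooth boundary is of circular type at each of its points.
Such domains exhaust every convex domain, every bounded
$\mathbb C$-convex domain with $C^2$ boundary \cite{J} (see
\cite{E,Gu} for weaker regularity), and the symmetrized bidisk
\cite{PZ}. So \eqref{binom} holds for all of these. Note that
$\binom{2n-1}n<4^n/(2\sqrt{\pi n})$. For smoothly bounded
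$\mathbb C$-convex domains in $\mathbb C^2$ we get the constant 3,
where \cite{BZ1} gives 256.

In the examples which prove optimality in Theorem \ref{pencil} the set
$J$ is only a part of the indicatrix, so they say nothing about
\eqref{binom}. In dimension two, however, that estimate is optimal as
well.

\begin{thm}\label{sharp}
The supremum of $K_M(w)\,\lambda(I^A_M(w))$ over all Stein surfaces
$M$ of circular type at $w$ is equal to $3$.
\end{thm}

The supremum is approached by surfaces whose indicatrices increase to
the unbounded domain $\{|X_1^5+X_2^5|<1\}$. We do not know whether
these surfaces embed in $\mathbb C^2$, nor whether \eqref{binom} is
optimal for $n\geq 3$. Our results also leave open the best constants
in \eqref{upper} within the classes of convex and of
$\mathbb C$-convex domains.

Estimate \eqref{lower} was derived in \cite{BZ1} from a formula
expressing $\lambda(I^A_\Omega(w))$ through the sublevel sets of $G$.
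It was proved there for bounded hyperconvex domains, and the authors
asked for an extension to a larger class. We have the following
answer.

\begin{thm}\label{limit}
Let $\Omega$ be an arbitrary domain in $\mathbb C^n$ and $w\in\Omega$.
For every sufficiently small ball $B$ centered at $w$,
  $$\lim_{t\to-\infty}e^{-2nt}\lambda(B\cap\{G<t\})
     =\lambda(I^A_\Omega(w)),$$
whether the right-hand side is finite or not. If $\Omega$ is bounded
then $B$ may be replaced by $\Omega$. This replacement is not possible
for some pseudoconvex domain of finite volume in $\mathbb C^2$.
\end{thm}

Theorem \ref{cconv} is proved in Section \ref{s2}, and Theorems
\ref{pencil} and \ref{circ} in Section \ref{s3}. Section \ref{s4}
contains the construction for Theorem \ref{sharp}, and Section
\ref{s5} is devoted to Theorem \ref{limit}. We will often use the
coordinates $X=\zeta(1,y)$, where $\zeta\in\mathbb C$ and
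$y\in\mathbb C^{n-1}$, in which
\begin{equation}\label{polar}
d\lambda(X)=|\zeta|^{2n-2}d\lambda(\zeta)\,d\lambda(y).
\end{equation}

\section{Slices of $\mathbb C$-Convex Domains\label{s2}}

We need two standard properties of a $\mathbb C$-convex domain. Every
point of its complement lies on a complex hyperplane disjoint from it,
and its image under a nonconstant affine function is simply connected
(\cite{H}, Theorem 4.6.8 and Proposition 4.6.7). In \cite{NPZ} and
\cite{BZ1} they are combined with the Koebe theorem, using one
hyperplane and the largest disk centered at $w$ in a slice. We will
use the whole slice and two hyperplanes. Pairs of hyperplanes appear
in a similar way in the projective metric of Dubois \cite{Du}.

\begin{proof}[Proof of Theorem \ref{cconv}]
Let $w=0$ and $S=S_\Omega(0)$. The function $R$ is lower
semicontinuous and $R(\zeta X)=R(X)/|\zeta|$, so $S$ is open and
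balanced. For $X\neq 0$ let $g=g_X$ be the conformal map of
$\{|\eta|<R(X)\}$ onto $D_X$ with $g(0)=0$ and $g'(0)=1$. If $f$ is
holomorphic in $\Omega$ then
\begin{align*}
\int_{D_X}|f(\zeta X)|^2|\zeta|^{2n-2}d\lambda(\zeta)
 &=\int_{|\eta|<R(X)}\Big|f(g(\eta)X)
     \Big(\frac{g(\eta)}\eta\Big)^{n-1}g'(\eta)\Big|^2
     |\eta|^{2n-2}d\lambda(\eta)\\
 &\geq|f(0)|^2\int_{|\eta|<R(X)}|\eta|^{2n-2}d\lambda(\eta).
\end{align*}
Taking $X=(1,y)$ and integrating in $y$ we get, by \eqref{polar},
$\int_\Omega|f|^2d\lambda\geq|f(0)|^2\lambda(S)$. This is the bound
for $K_\Omega$. Moreover $G(g(\eta)X)\leq\log(|\eta|/R(X))$, hence
$A(X)\leq-\log R(X)$ and $S\subset I^A_\Omega(0)$.

For the other inclusion we have to show that
\begin{equation}\label{two}
A(X)\geq-\log(2R(X)).
\end{equation}
We may assume that $R=R(X)$ is finite. Consider the compact set
  $$E=\{0\}\cup\{1/\zeta:\zeta\in\mathbb C\setminus D_X\}.$$
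A classical argument of Landau and Toeplitz gives $a,b\in E$ with
\begin{equation}\label{diam}
|a-b|\geq 2/R.
\end{equation}
Namely, the function $\eta\big(1/g(\eta)-1/g(-\eta)\big)$ is
holomorphic for $|\eta|<R$ and equals 2 at the origin. By the maximum
principle its modulus is at least 2 at some points $\eta_j$ with
$|\eta_j|\to R$. Along a subsequence $1/g(\eta_j)$ and $1/g(-\eta_j)$
converge to points $a,b\in E$, and these satisfy \eqref{diam}.

There is a linear form $\ell_a$ such that $\ell_a(X)=a$ and $\ell_a$
omits the value 1 on $\Omega$. If $a=0$ take $\ell_a=0$; otherwise let
$\{\ell_a=1\}$ be a hyperplane through $X/a$ disjoint from $\Omega$.
Choose $\ell_b$ in the same way and set
  $$h=\frac{1-\ell_a}{1-\ell_b}=1+(\ell_b-\ell_a)\circ T,
     \qquad T(z)=\frac z{1-\ell_b(z)}.$$
The map $T$ is a projective transformation without poles in $\Omega$,
so $T(\Omega)$ is a $\mathbb C$-convex domain in $\mathbb C^n$.
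Therefore $h(\Omega)$ is simply connected. It contains $h(0)=1$ and
omits $0$. If $\chi$ maps it conformally onto the unit disk with
$\chi(1)=0$ then $|\chi'(1)|\geq 1/4$ by the Koebe theorem. Since
$G\geq\log|\chi\circ h|$, we obtain
  $$e^{A(X)}\geq|\chi'(1)|\,|b-a|\geq\frac 1{2R},$$
which is \eqref{two}.
\end{proof}

\section{Monge--Amp\`ere Pencils\label{s3}}

Along a leaf of a Monge--Amp\`ere foliation the transversal complex
structure varies holomorphically in a bounded domain, so the Schwarz
lemma applies to it. This idea goes back to Burns \cite{Bu} and to
Bland and Duchamp \cite{BD}. We use it to bound the Jacobian of a
pencil from below.

\begin{proof}[Proof of Theorem \ref{pencil}]
Put $m=n-1$. Up to a null set,
  $$J=\{\zeta(1,y):y\in Y,\ 0<|\zeta|<R(y)\},$$
where $Y\subset\mathbb C^m$ is open and $0<R\leq\infty$. By (b) and
the Cauchy formula,
\begin{equation}\label{exp}
z\circ\Phi=\zeta(1,y)+\zeta^2\Psi(\zeta,y)
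\end{equation}
near $\{0\}\times Y$, with $\Psi$ smooth and holomorphic in $\zeta$.
Hence $\Phi$ extends across $\{\zeta=0\}$ to a local diffeomorphism
into the blow-up $\widetilde M$ of $M$ at $w$. The extension is
holomorphic in $\zeta$ and sends $(0,y)$ to the point $[1:y]$ of the
exceptional divisor. We use it to write forms on $\widetilde M$ in the
variables $(\zeta,y)$.

Let $\omega$ be the form from the definition of a Monge--Amp\`ere
pencil. It is closed and has $\partial_\zeta$, $\partial_{\bar\zeta}$
in its kernel, so it is the pull-back of a 2-form on $Y$, which is
nondegenerate. In particular $\omega$ extends to $\{\zeta=0\}$, where
by continuity it is still semipositive of type $(1,1)$. Restricting it
to the exceptional divisor we see that it is a K\"ahler form on $Y$.

Fix $y\in Y$ and write $R=R(y)$. Choose complex linear combinations
$e_1,\dots,e_m$ of $dy_1,\dots,dy_m$ such that, at $y$,
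  $$\omega=c\,i\sum e_j\wedge\bar e_j,\qquad
    e_1\wedge\dots\wedge e_m=dy_1\wedge\dots\wedge dy_m,$$
with $c>0$. Let $N^*$ be the conormal bundle of the disk
$\Phi(\cdot,y)$ in $\widetilde M$. It is a holomorphic bundle of rank
$m$ over $\{|\zeta|<R\}$. A local holomorphic section of $N^*$ can be
written as
  $$\sigma=\sum(a_je_j+b_j\bar e_j).$$
Here $a$ and $b$ are holomorphic in $\zeta$, because so are the
derivatives of $\Phi$ with respect to $y_j$ and $\bar y_j$ in
holomorphic charts of $\widetilde M$. On the normal space to the disk
$\omega$ is a positive $(1,1)$-form and $\sigma$ is a $(1,0)$-form.
Thus, wherever $\sigma\neq 0$,
  $$|a|^2-|b|^2=mc\,\frac{i\sigma\wedge\bar\sigma\wedge\omega^{m-1}}
     {\omega^m}>0.$$
It follows that $\sigma\mapsto a$ trivializes $N^*$, and we get a
holomorphic frame
  $$\sigma_j=e_j+\sum_k\kappa_{jk}(\zeta)\bar e_k,\qquad j=1,\dots,m,$$
where the matrix $\kappa$ is holomorphic and has operator norm less
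than 1. Since $\Phi(0,\cdot)$ is holomorphic, $\kappa(0)=0$. By the
Schwarz lemma $\|\kappa(\zeta)\|\leq|\zeta|/R$. The eigenvalues of
$\kappa\bar\kappa$ therefore have modulus at most $|\zeta|^2/R^2$, and
\begin{equation}\label{det}
|\det(1-\kappa\bar\kappa)|\geq(1-|\zeta|^2/R^2)^m.
\end{equation}

Let $\alpha$ be a holomorphic $n$-form on $M$, equal to
$f\,dz_1\wedge\dots\wedge dz_n$ near $w$. Its contraction with
$\partial_{\bar\zeta}$ vanishes, and its contraction with
$\partial_\zeta$ is a holomorphic section of $\Lambda^mN^*$. So along
our disk
  $$\alpha=h(\zeta)\,d\zeta\wedge\sigma_1\wedge\dots\wedge\sigma_m
     +\gamma,$$
where $h$ is holomorphic and $\gamma$ contains neither $d\zeta$ nor
$d\bar\zeta$. The form $\gamma$ does not contribute to
$\alpha\wedge\bar\alpha$, and so
  $$|\alpha|^2=|h|^2\,|\det(1-\kappa\bar\kappa)|\,
     d\lambda(\zeta)\,d\lambda(y).$$
By \eqref{exp},
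  $$h=\alpha(\partial_\zeta,\partial_{y_1},\dots,\partial_{y_m})
     =f(w)\zeta^m+O(\zeta^{m+1}).$$
Hence the mean of $|h|^2$ over the circle $|\zeta|=r$ is at least
$|f(w)|^2r^{2m}$. Using the injectivity of $\Phi$, \eqref{det} and
\eqref{polar}, we obtain
\begin{equation}\label{beta}
\begin{aligned}
\|\alpha\|^2&\geq|f(w)|^2\int_Y\int_{|\zeta|<R(y)}|\zeta|^{2m}
   \Big(1-\frac{|\zeta|^2}{R(y)^2}\Big)^md\lambda(\zeta)\,d\lambda(y)\\
  &=|f(w)|^2\lambda(J)\;n\int_0^1s^{n-1}(1-s)^{n-1}ds
   =\binom{2n-1}n^{-1}|f(w)|^2\lambda(J).
\end{aligned}
\end{equation}
This proves the estimate.

To see that it is optimal take
$J=\{\zeta(1,y):0<|\zeta|<1,\ |y|<1\}$ and
  $$\Phi(\zeta(1,y))=(\zeta,\ \zeta y+\zeta^2\bar y)\in\mathbb C^n.$$
This is a pencil of disks at the origin. The forms
  $$\sigma_j=d(z_{j+1}/z_1)-\bar y_j\,dz_1=dy_j+\zeta\,d\bar y_j$$
are of type $(1,0)$, and the closed form
  $$i\sum dy_j\wedge d\bar y_j
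     =\frac i{1-|\zeta|^2}\sum\sigma_j\wedge\bar\sigma_j$$
shows that $\Phi$ is a Monge--Amp\`ere pencil. Its real Jacobian in
the variables $(\zeta,y)$ equals $|\zeta|^{2m}(1-|\zeta|^2)^m$, so
$\lambda(\Phi(J))=\binom{2n-1}n^{-1}\lambda(J)$ as in \eqref{beta}.
Let $\Omega$ be the union of $\Phi(J)$ and the ball of radius
$\varepsilon$ about $0$. It is a bounded domain with
$K_\Omega(0)\geq 1/\lambda(\Omega)$, and it remains to let
$\varepsilon\to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circ}]
Suppose first that $M$ is of circular type at $w$. The form
$i\partial\bar\partial G$ is closed and semipositive on
$M\setminus\{w\}$. Since $G$ is harmonic on the punctured disks of the
pencil, their tangent lines lie in its kernel. The kernel is no
larger, because the level sets of $G$ are strongly pseudoconvex. So
Theorem \ref{pencil} applies with $J=I^A_M(w)\setminus\{0\}$.

If $M_j$ increase to $M$ then $K_M(w)\leq K_{M_j}(w)$ and the Green
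functions $G_j$ decrease to $G$. For fixed $X$ the function
$G_j(w+\zeta X)-\log|\zeta|$ extends subharmonically to $\zeta=0$,
with value $A_j(X)$. A decreasing limit of subharmonic functions is
subharmonic or identically $-\infty$, and therefore $A_j(X)$ decreases
to $A(X)$. Thus the indicatrices of $M_j$ increase to that of $M$, and
\eqref{binom} passes to the limit.
\end{proof}

\section{The Optimal Constant in Dimension Two\label{s4}}

For equality in \eqref{beta} one needs $|\kappa|=|\zeta|/R$ and
$h=f(w)\zeta^m$ on almost every disk. We will nearly achieve this for
$n=2$. The surfaces are built from an indicatrix and a prescribed
coefficient $\kappa$, by the method of Bland and Duchamp \cite{BD}.
Our choice of data imitates the affine stretching of a flat sphere
with five equal cone points.

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{circ} the supremum is at most 3. For $\varepsilon>0$
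set
  $$\mu(X)=\big(|X_1^5+X_2^5|^2+\varepsilon|X|^{10}\big)^{1/10},
     \qquad I=\{\mu<1\}\subset\mathbb C^2.$$
For $X=\zeta(1,y)$ we have $\mu^2=|\zeta|^2e^{\psi(y)}$, where
  $$e^{5\psi}=|p|^2+\varepsilon(1+|y|^2)^5,\qquad p=1+y^5.$$
Put
  $$q=|p|^2e^{-5\psi}<1,\qquad b=p'-5\psi_yp.$$
We claim that
\begin{equation}\label{key}
\psi_{y\bar y}>0,\qquad |b|^2e^{-5\psi}\leq 5(1-q)\psi_{y\bar y}.
\end{equation}
Write $e^{5\psi}=|F|^2$, where $F=(p,c_0,c_1y,\dots,c_5y^5)$ with
$c_j>0$. The vector $W=F'-5\psi_yF$ is the component of $F'$
orthogonal to $F$. It does not vanish, and
$5\psi_{y\bar y}=|W|^2e^{-5\psi}$. Its first coordinate is $b$. The
component of the first basis vector orthogonal to $F$ has squared
length $1-q$. Hence $|b|^2\leq(1-q)|W|^2$, and \eqref{key} follows.

\smallskip

{\it The surface.} Let $\widetilde I$ be the blow-up of $I$ at the
origin and $E=\{\zeta=0\}$ the exceptional curve. Define
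  $$\theta=\frac{d\zeta}\zeta+\psi_y\,dy,\qquad
    \kappa=\zeta pe^{-2\psi},\qquad\sigma=dy+\kappa\,d\bar y.$$
Then $|\kappa|^2=q\mu^2<1$ and
\begin{equation}\label{ss}
\sigma\wedge\bar\sigma=(1-|\kappa|^2)\,dy\wedge d\bar y.
\end{equation}
In the other chart, with coordinates $\zeta y$ and $1/y$, the same
definitions produce $\theta$, $\kappa\bar y^2/y^2$ and $-\sigma/y^2$.
So there is a smooth almost complex structure on $\widetilde I$ whose
$(1,0)$-forms are spanned by $\zeta\theta$ and $\sigma$. Modulo
multiples of $dy\wedge d\bar y$ we have $d\theta\equiv 0$ and
$d\sigma\equiv\kappa\,\theta\wedge d\bar y$. Therefore
  $$d\theta\wedge\theta\wedge\sigma=d\sigma\wedge\theta\wedge\sigma=0.$$
The structure is thus integrable off $E$, and by continuity
everywhere. By the Newlander--Nirenberg theorem it makes
$\widetilde I$ a complex surface. From now on $\partial$ and
$\bar\partial$ refer to this new structure.

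The disks $y=\mathrm{const}$ remain holomorphic, with holomorphic
parameter $\zeta$. At points of $E$ the new structure coincides with
the old one, so $E$ is still a smooth rational curve of
self-intersection $-1$. Blowing it down to a point $w$ we obtain a
smooth complex surface $M$.

A holomorphic function vanishing at $w$ has the form
$c(y)\zeta+\zeta^2g(\zeta,y)$ with $c$ and $g$ smooth. From
$d\zeta=\zeta\theta-\zeta\psi_y(\sigma-\kappa\,d\bar y)$ we see that
$\bar\partial\zeta=O(\zeta^2)$. Applying $\bar\partial$ to our
function, dividing by $\zeta$ and letting $\zeta\to 0$ we get
$c_{\bar y}=0$. The same holds in the other chart, so $c(y)\zeta$ is a
linear form in $X$. If the differential of the function at $w$ is
nonzero then the function vanishes along $E$ exactly to first order,
and this linear form is nonzero. We can therefore choose holomorphic
coordinates at $w$ such that
\begin{equation}\label{coord}
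z=\zeta(1,y)+\zeta^2\Psi(\zeta,y)
\end{equation}
with $\Psi$ smooth, and likewise in the other chart. In particular the
identity map $I\setminus\{0\}\to M\setminus\{w\}$ is a pencil of
disks.

\smallskip

{\it The Green function.} Since $d\log\mu^2=\theta+\bar\theta$, we
have $\partial\log\mu^2=\theta$, and by \eqref{ss}
\begin{equation}\label{levi}
i\partial\bar\partial\log\mu^2=-i\,d\theta
   =\frac{\psi_{y\bar y}}{1-|\kappa|^2}\,i\sigma\wedge\bar\sigma.
\end{equation}
Hence $\log\mu$ is plurisubharmonic on $M$ with strongly pseudoconvex
level sets, and $\mu^2$ is strictly plurisubharmonic off $w$. The
exhaustion $-\log(1-\mu^2)$ is strictly plurisubharmonic off $w$ as
well, and $M$ contains no compact curve by the maximum principle. So
$M$ is Stein by Grauert's theorem. By \eqref{coord}, $\log\mu$ has a
logarithmic pole at $w$, whence $G\geq\log\mu$. Restricting $G$ to the
disks gives the opposite inequality. Thus $G=\log\mu$,
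$I^A_M(w)=I$, and $M$ is of circular type at $w$.

\smallskip

{\it The Bergman kernel.} Consider the $(2,0)$-form
$\alpha_0=\zeta^2\theta\wedge\sigma$. It is smooth on
$M\setminus\{w\}$, since in the other chart it is given by the same
formula with a minus sign. By \eqref{ss} and \eqref{polar},
\begin{equation}\label{dens}
|\alpha_0|^2=(1-q\mu^2)\,d\lambda(X).
\end{equation}
Evaluating on $(\partial_\zeta,\partial_y)$ and using \eqref{coord} we
find that
\begin{equation}\label{atw}
\alpha_0=(1+O(|z|))\,dz_1\wedge dz_2.
\end{equation}
Explicitly,
  $$\alpha_0=\zeta\,d\zeta\wedge dy+pe^{-2\psi}
     \big(\zeta^2d\zeta\wedge d\bar y
      +\zeta^3\psi_y\,dy\wedge d\bar y\big),$$
and so
  $$\bar\partial\alpha_0=d\alpha_0
     =-be^{-2\psi}\zeta^2\,d\zeta\wedge dy\wedge d\bar y
     =\alpha_0\wedge\beta,\qquad
    \beta=-\frac{b\,\zeta e^{-2\psi}}{1-|\kappa|^2}\,\bar\sigma.$$
The weight $\varphi=2\log\mu^2+\mu^2$ is smooth and strictly
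plurisubharmonic off $w$. From \eqref{levi} and \eqref{key} we get
  $$i\bar\beta\wedge\beta\leq H\,i\partial\bar\partial\varphi,\qquad
     H=\frac{5(1-q)\mu^2}{2(1-q\mu^2)}.$$
The complement of a point in a Stein manifold admits a complete
K\"ahler metric. The H\"ormander--Demailly estimate on such manifolds
(\cite{D}, Th\'eor\`eme 4.1) yields a $(2,0)$-form $v$ on
$M\setminus\{w\}$ with $\bar\partial v=\bar\partial\alpha_0$ and
  $$\int|v|^2e^{-\varphi}\leq\int H|\alpha_0|^2e^{-\varphi}.$$
By \eqref{dens} the right-hand side is at most
  $$\frac 52\int_I\frac{1-q}{\mu^2}\,d\lambda
     =\frac{5\pi}2\int_{\mathbb C}(1-q)e^{-2\psi}d\lambda(y)
     =:\delta.$$
The form $\alpha=\alpha_0-v$ is holomorphic off $w$, hence on $M$.
Since $e^{-\varphi}$ is comparable to $|z|^{-4}$, it is not integrable
near $w$, and \eqref{atw} forces $\alpha=dz_1\wedge dz_2$ at $w$. Also
$\varphi\leq 1$, so $\|v\|^2\leq e\delta$. Therefore
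\begin{equation}\label{klow}
K_M(w)\geq\big(\|\alpha_0\|+\sqrt{e\delta}\,\big)^{-2}.
\end{equation}

Now let $\varepsilon\to 0$. Then $q\to 1$ almost everywhere, and
$e^{-2\psi}$ increases to $|p|^{-4/5}$, which is integrable on
$\mathbb C$. With $V=\frac\pi 2\int_{\mathbb C}|p|^{-4/5}d\lambda$,
dominated convergence gives $\delta\to 0$ and
  $$\lambda(I)=\frac\pi 2\int_{\mathbb C}e^{-2\psi}d\lambda\to V,\qquad
    \|\alpha_0\|^2=\int_{\mathbb C}\Big(\frac\pi 2-\frac\pi 3q\Big)
      e^{-2\psi}d\lambda\to\frac V3.$$
By \eqref{klow} we conclude that
$\varliminf K_M(w)\lambda(I^A_M(w))\geq 3$.
\end{proof}

\section{Sublevel Sets on Arbitrary Domains\label{s5}}

The proof in \cite{BZ1} relies on pointwise convergence of the
rescaled Green functions, which is known for bounded hyperconvex
domains. We use convergence in $L^1_{loc}$ instead. When the
indicatrix is unbounded we need two further facts about a
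plurisubharmonic function $u$ near a compact set $L$. If $e^{-2nu}$ is
integrable near $L$ then so is $e^{-2c'u}$ for some $c'>n$; this is
Berndtsson's openness theorem \cite{Be}. If moreover $0<c<c'$ and
plurisubharmonic functions $u_j$ tend to $u$ in $L^1_{loc}$, then
$e^{-2cu_j}\to e^{-2cu}$ in $L^1$ near $L$ (Demailly and Koll\'ar
\cite{DK}, Theorem 0.2).

\begin{proof}[Proof of Theorem \ref{limit}]
Let $w=0$, $I=I^A_\Omega(0)$ and $B_R=\{|X|<R\}$. The case
$G\equiv-\infty$ is trivial. Otherwise the function
$u(\zeta,X)=G(\zeta X)-\log|\zeta|$ is locally bounded above near
$\{\zeta=0\}$, so it extends plurisubharmonically there, and
$u(0,X)=A(X)$. Put $u_t=u(e^t,\cdot)$. Then
  $$e^{-2nt}\lambda(B\cap\{G<t\})=\lambda(e^{-t}B\cap\{u_t<0\}).$$
Since $\varlimsup_{t\to-\infty}u_t\leq A$, Fatou's lemma shows that
the lower limit of this quantity is at least $\lambda(I)$. We may
therefore assume that $\lambda(I)<\infty$. Then $A\not\equiv-\infty$,
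so $A$ is locally integrable.

Fix $R$. By dominated convergence $\int_{B_R}(u_t-A)_+\,d\lambda\to 0$.
On the other hand $u(e^{i\vartheta}\zeta,X)=u(\zeta,e^{i\vartheta}X)$,
so the sub-mean value inequality in $\zeta$ gives
$\int_{B_R}(u_t-A)\,d\lambda\geq 0$ for $t\ll 0$. Hence $u_t\to A$ in
$L^1(B_R)$. The set $\{A=0\}$ is null, as it meets each complex line
through the origin in at most a circle. It follows that
\begin{equation}\label{ball}
\lim_{t\to-\infty}\lambda(B_R\cap\{u_t<0\})=\lambda(B_R\cap I).
\end{equation}
If $\Omega\subset B_R$ then $G\geq\log(|z|/R)$, so both $\{u_t<0\}$
and $I$ lie in $B_R$. This settles the bounded case.

In general, integration in polar coordinates shows that
$\lambda(I)<\infty$ means that $e^{-2nA}$ is locally integrable off
the origin. Apply the two facts quoted above to the shell
$L=\{1\leq|X|\leq e\}$. We get $c>n$, $C$ and $s_0$ such that
$\int_Le^{-2cu_s}d\lambda\leq C$ for $s\leq s_0$. Since
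$u_t(e^jX)=u_{t+j}(X)+j$, for $t+j\leq s_0$ we have
  $$\lambda(e^jL\cap\{u_t<0\})=e^{2nj}\lambda(L\cap\{u_{t+j}<-j\})
     \leq Ce^{-2(c-n)j}.$$
If the radius of $B$ is at most $e^{s_0}$ and $R=e^N$ with
$N\in\mathbb N$, then the part of $e^{-t}B\cap\{u_t<0\}$ outside $B_R$
has volume at most $C\sum_{j\geq N}e^{-2(c-n)j}$. This tends to $0$ as
$N\to\infty$, uniformly in $t$. Together with \eqref{ball} it proves
the formula.

It remains to give the example. Fix $a\in\mathbb C^2\setminus\{0\}$
and take seven pairwise nonparallel complex lines, three through $0$
and four through $a$, none containing both points. Let $P$ be the
product of their affine equations and $\Omega$ the component of
$\{|P|<1\}$ containing the lines. It is pseudoconvex. Its volume is
finite, because a distant point $z\in\Omega$ lies within
$O(|z|^{-6})$ of one of the lines. For the pole $w=0$ we have
$G\geq\frac 13\log|P|$. Hence $I\subset\{|P_3|<1\}$, where $P_3$ is
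the cubic term of $P$ at the origin. As $P_3$ has distinct linear
factors, $|P_3|^{-4/3}$ is integrable over the unit sphere, and
$\lambda(I)<\infty$.

The polynomial $P$ has no multiple factor and its zero set is
connected, so it is not a polynomial of degree at least 2 in another
polynomial. By Bertini's theorem the curve $\{P=\tau\}$ is then
irreducible for all but finitely many $\tau$. For small $\tau\neq 0$
it passes within $O(|\tau|^{1/3})$ of the origin and so lies in
$\Omega$. Being bounded above, $G$ is constant on this algebraic
curve, with value at most $\frac 13\log|\tau|+O(1)$. Thus near $a$,
off the lines,
  $$G\leq\tfrac 13\log|P|+O(1)\leq\tfrac 43\log|z-a|+O(1).$$
So $\lambda(\{G<t\})$ is at least a positive multiple of $e^{3t}$ for
$t\ll 0$, and $e^{-4t}\lambda(\{G<t\})\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMV} G.~P.~Balakumar, D.~Borah, P.~Mahajan, K.~Verma,
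{\it Remarks on the higher dimensional Suita conjecture},
arXiv:1808.08007.

\bibitem{Be} B.~Berndtsson, {\it The openness conjecture and complex
Brunn--Minkowski inequalities}, in: Complex Geometry and Dynamics,
Abel Symp. 10, Springer, 2015; arXiv:1405.0989.

\bibitem{BD} J.~Bland, T.~Duchamp, {\it Moduli for pointed convex
domains}, Invent. Math. 104 (1991), 61--112.

\bibitem{B} Z.~B\l ocki, {\it Suita conjecture and the
Ohsawa--Takegoshi extension theorem}, Invent. Math. 193 (2013),
149--158.

\bibitem{BZ1} Z.~B\l ocki, W.~Zwonek, {\it Estimates for the Bergman
kernel and the multidimensional Suita conjecture}, New York J. Math.
21 (2015), 151--161.

\bibitem{BZ2} Z.~B\l ocki, W.~Zwonek, {\it On the Suita conjecture for
some convex ellipsoids in $\mathbb C^2$}, Exp. Math. 25 (2016), 8--16.

\bibitem{Bu} D.~Burns, {\it Curvatures of Monge--Amp\`ere foliations
and parabolic manifolds}, Ann. of Math. 115 (1982), 349--373.

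\bibitem{D} J.-P.~Demailly, {\it Estimations $L^2$ pour l'op\'erateur
$\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif
au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci.
\'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem{DK} J.-P.~Demailly, J.~Koll\'ar, {\it Semi-continuity of
complex singularity exponents and K\"ahler--Einstein metrics on Fano
orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem{Du} L.~Dubois, {\it Projective metrics and contraction
principles for complex cones}, J. London Math. Soc. 79 (2009),
719--737.

\bibitem{E} A.~Edigarian, {\it Strongly linearly convex exhaustion of
$\mathbb C$-convex domains with $C^{1,\alpha}$ boundary},
arXiv:2607.26696.

\bibitem{Gu} N.~Gupta, {\it Strongly linearly convex exhaustion of a
class of $\mathbb C$-convex domains}, arXiv:2609.35474.

\bibitem{H} L.~H\"ormander, {\it Notions of Convexity}, Birkh\"auser,
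1994.

\bibitem{J} D.~Jacquet, {\it $\mathbb C$-convex domains with $C^2$
boundary}, Complex Var. Elliptic Equ. 51 (2006), 303--312.

\bibitem{L1} L.~Lempert, {\it La m\'etrique de Kobayashi et la
repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France
109 (1981), 427--474.

\bibitem{L2} L.~Lempert, {\it Intrinsic distances and holomorphic
retracts}, in: Complex Analysis and Applications '81 (Varna, 1981),
Sofia, 1984, 341--364.

\bibitem{N} N.~Nikolov, {\it Two remarks on the Suita conjecture},
arXiv:1411.6601.

\bibitem{NPZ} N.~Nikolov, P.~Pflug, W.~Zwonek, {\it Estimates for
invariant metrics on $\mathbb C$-convex domains}, Trans. Amer. Math.
Soc. 363 (2011), 6245--6256.

\bibitem{P} G.~Patrizio, {\it A characterization of complex manifolds
biholomorphic to a circular domain}, Math. Z. 189 (1985), 343--363.

\bibitem{PZ} P.~Pflug, W.~Zwonek, {\it Exhausting domains of the
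symmetrized bidisc}, Ark. Mat. 50 (2012), 397--402.

\bibitem{W} Z.-G.~Wang, {\it Equality in the multidimensional Suita
inequality on convex domains}, arXiv:2611.39490.

\end{thebibliography}

\end{document}
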